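# The capacity of online binary channels with delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender transmits $n$ bits past an adversary who may flip $pn$ of them. The adversary has *delay* $\Delta$: he decides on the $i$th bit after seeing only the first $i-\Delta$ bits. For $\Delta=0$ the capacity $C_0(p)$ was determined by Chen, Jaggi and Langberg. For delay linear in $n$ it is the Shannon capacity $1-H(p)$. The two differ when $p>p_0\approx0.0804$, and the case of constant delay was left open.

We show that for $p_0<p<1/2$ the capacity with constant delay $\Delta$ is
$$1-H(p)-\frac{\kappa(p)}{\Delta}+O_p(\Delta^{-3/2}),$$
with an explicit constant $\kappa(p)>0$. Thus no finite delay reduces the adversary to random noise, and every unbounded delay does. For growing delay we determine the capacity exactly as a function of the sender's private randomness: each random bit cancels $\Delta/4$ flips. Finally, with one bit of delay and inverse-polynomial error, the capacity is exactly $C_0(p)$.

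## 1 Introduction

How much damage a budget of $pn$ bit-flips can do depends on what is known when the flips are placed. If they are placed without looking at the codeword, the capacity is $1-H(p)$, as in Shannon's model of random noise. If the whole codeword is visible in advance, as in Hamming's model, the capacity is smaller and its value is unknown.

*Online* adversaries lie between these extremes. Alice sends a codeword to Bob one bit at a time, while Calvin listens and jams. Alice may use private randomness, but she shares no secret with Bob. If Calvin sees each bit before acting on it, the capacity is known [1, 2]. A physical jammer, however, needs some fixed time to react. Chen, Jaggi and Langberg [1] close by asking for the capacity when he lags by a constant number of bits, or by a single bit. This paper addresses that question. Section 2 gives precise definitions.

### 1.1 Our Results

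Let $C_\Delta(p)$ be the capacity with delay $\Delta$. Let $p_0\approx0.0804$ be the root of $16p(1-p)^3=1$ in $(0,1/4)$, and let $s_0=\log_2\frac{1-p_0}{p_0}\approx3.517$. The causal capacity of [1, 2] is
$$C_0(p)=\begin{cases}1-H(p),&0\le p\le p_0,\\ s_0\,(1/4-p)^+,&p\ge p_0.\end{cases}\tag{1}$$
We set $C_0(x)=1$ for $x<0$. Since $C_0(p)\le C_\Delta(p)\le1-H(p)$, delay matters only for $p>p_0$. For such $p$ define
$$\kappa(p)=4p-1+\frac{4(1-H(p))}{s_0}.$$
For example, $\kappa(1/4)\approx0.215$ and $\kappa(0.4)\approx0.633$.

**Theorem 1.1 (Constant delay).** *For every $p\in(p_0,1/2)$,*
$$C_\Delta(p)=1-H(p)-\frac{\kappa(p)}{\Delta}+O_p(\Delta^{-3/2}).$$
*Moreover, $C_\Delta(p)<1-H(p)$ for every finite $\Delta$.*

Explicit bounds appear in (5) and (6). The converse assumes only that the error tends to zero, and the codes have exponentially small error.

Behind Theorem 1.1 is an exact trade-off between delay and randomness. The *secret entropy* of a code is the largest entropy of the codeword given a message.

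**Theorem 1.2 (Delay versus randomness).** *Let $0<p<1/2$ and $\rho>0$. Let $\Delta=\Delta(n)\to\infty$ with $\Delta=o(n/\log n)$. For codes of secret entropy at most $\rho n/\Delta$, the capacity with delay $\Delta$ is exactly*
$$\min\{\,1-H(p),\ C_0(p-\rho/4)\,\}.$$

So $r$ private random bits make the delayed adversary equivalent to an undelayed one with $r\Delta/4$ fewer flips, until the Shannon limit is reached. For $p>p_0$ it is reached exactly when $\rho\ge\kappa(p)$.

**Theorem 1.3 (One bit of delay).** *Let $\Delta=1$ and $R>C_0(p)$. Every code of rate $R$ and large length $n$ has error probability at least $2^{-O((\log\log n)^4)}$. Hence, if the error must be $O(n^{-a})$ for a fixed $a>0$, the capacity with one bit of delay is exactly $C_0(p)$.*

Two cases are not settled here. We do not find the exact value of $C_\Delta(p)$ at a fixed $\Delta\ge2$. Nor do we find it at $\Delta=1$ when the error may decay arbitrarily slowly.

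### 1.2 Previous Work

For $\Delta=0$, the upper bound in (1) comes from the "babble-and-push" attack of Dey, Jaggi, Langberg and Sarwate [2]. Matching codes, with exponentially small error, were given in [1]. Larger alphabets and more general channels, again without delay, are studied in [5, 6]. The monograph [7] surveys the area.

For delay linear in $n$, Dey et al. [3] proved that the capacity is $1-H(p)$. A footnote in [1] notes that their method extends to polylogarithmic delay. Theorems 1.1 and 1.2 show that, for $p>p_0$, the right condition is $\Delta\to\infty$.

Constant delay is understood for *erasures*. There, Dey et al. [4] showed that one bit of delay raises the capacity from $1-2p$ to the random-noise value $1-p$, using secret entropy $o(n)$. Bit-flips behave differently: by Claims 3.2 and 3.3 below, secret entropy $o(n)$ cannot improve on $C_0(p)$ at any constant delay. We know of no published bounds for bit-flips with constant delay other than $C_0(p)\le C_\Delta(p)\le1-H(p)$.

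Our proofs use several earlier ideas.

- Fresh keys for each chunk, with a decoder that list-decodes a prefix and checks the suffix, come from [1].
- Geometrically spaced noise levels that depend on the message come from [4].
- Encoder noise that an adversary cannot imitate underlies keyless authentication [8, 9, 10]. In that setting the receiver may give up whenever he is attacked. Here we must also make it expensive to cause a rejection.
- Our attacks begin with the babble phase of [2] and end with a symmetrization in the sense of [11].
- Lemma B.1 is a quantitative relative of results of Komlós [12] and Wang et al. [13]. Its proof uses linear tilts, as in Eldan's localization method [14].

### 1.3 Proof Technique

An undelayed Calvin first adds random noise, which keeps many messages plausible. He then picks one of them and pushes the transmission halfway toward its codeword. The push costs $1/4$ of a flip per position.

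Suppose Alice multiplies each block of $\Delta$ bits by a fresh random sign. Calvin learns the sign only after the block has passed. This alone does not hurt him, since he can pretend that his fake codeword used the same sign. But the sign makes every *odd* function of the received block have mean zero, whatever he does.

Alice can therefore signal in the odd functions with a very faint perturbation. We encode a label in two amplitudes, one decreasing and one increasing with the label. Calvin can shrink an amplitude but cannot greatly enlarge it, so he cannot forge a label. Erasing a label costs him nearly $1/2$ of a flip per position.

Alice uses these labels to authenticate her message on the last $\tau n$ positions. This raises the price of the attack by about $\tau n/4$ flips. Bob must also resolve the signs, which costs $\tau/\Delta$ in rate. Since $C_0(p-\kappa(p)/4)=1-H(p)$, the right choice is $\tau\approx\kappa(p)$.

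The converse shows that both exchange rates are optimal. We measure how unpredictable the codeword is $\Delta$ steps ahead. A delayed push pays at most $1/4$ of a flip extra per unit of unpredictability. An information inequality shows that each unit costs Alice about $1/\Delta$ bits of message.

For $\Delta=1$, a bit that Calvin has not yet seen is described by one number, its bias. We couple all biases through a single Poisson process, which lets him push at the undelayed price.

### 1.4 Structure

Section 2 defines the channel, the code and the decoder. Section 3 states three main claims and derives Theorems 1.1 and 1.2 from them. Appendix A analyzes the code, and Appendix B proves the converse claims. Appendix C proves Theorem 1.3.

## 2 Model

**Channel Model:** Bits are written as $\pm1$, and logarithms are binary. We write $x^t=(x_1,\dots,x_t)$, which is empty for $t\le0$, and $d(\cdot,\cdot)$ for Hamming distance.

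A code of rate $R$ has $\lfloor2^{Rn}\rfloor$ messages, a randomized encoder $m\mapsto X\in\{\pm1\}^n$, and a decoder. Its secret entropy is $\max_mH(X\mid M=m)$.

Calvin knows the code and the message, and has private coins. From these and $X^{i-\Delta}$ he chooses $e_i\in\{\pm1\}$, and Bob receives $Y_i=e_iX_i$. At most $pn$ of the $e_i$ may equal $-1$. As in [1], the error probability is maximized over messages and over Calvin's strategies. The capacity is the supremum of the rates at which it can be made to vanish.

Put $c(b)=1-H(b)$. The formula of [1, 2] can be written, for $x\ge0$, as
$$C_0(x)=\min\Big\{u\,c(b):\ u\in[0,1],\ b\in[0,\tfrac12],\ ub+\tfrac{1-u}4\le x\Big\}.\tag{2}$$
The tangent to the convex function $c$ at $p$ has slope $-s_p$, where $s_p=\log\frac{1-p}p$. It reaches zero at
$$\theta_p=p+c(p)/s_p<1/2.$$
The points $(ub+\frac{1-u}4,\,uc(b))$ fill the segments from $(\frac14,0)$ to the graph of $c$. Since $\theta_{p_0}=1/4$, this shows that (1) and (2) agree. For $p_0<p<1/2$ we have $s_p<s_0$, and hence
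$$0<\kappa(p)<4\theta_p-1<1,\qquad C_0(p-\kappa(p)/4)=c(p).\tag{3}$$

**Random code distribution:** Fix an integer $k\ge16$ dividing $\Delta$, and put $\theta=\frac12-\frac1{\sqrt k}$. Fix a rational $\tau\in[0,1]$ and a number $R'$. The code has rate $R'-\tau/\Delta$. Let $T$ be a large integer with $\tau T$ integral, and put $\delta=1/T$. Let $B$ be the constant from Claim A.1, and assume that $TB\Delta$ divides $n$.

A *block* is $\Delta$ consecutive positions, and a *frame* is $B$ consecutive blocks. There are $N=n/(B\Delta)$ frames, grouped into $T$ equal *chunks*. The last $\tau T$ chunks are *tagged*, and the others are *plain*.

Let $L=2T$, and let $\mathcal S$ be a set of $\lfloor e^{\delta^3N/8}\rfloor$ keys. For every chunk, message $m$ and key $r$, choose independently and uniformly

- a *data word* in $\{\pm1\}^{\delta n}$, and
- a *tag word* in $\{1,\dots,L\}^{\delta N}$, which gives one *label* to each frame of the chunk.

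For each label $j$ put
$$\alpha_j=2^{-k}(9k)^{-j},\qquad \beta_j=2^{-k}(9k)^{-(L+1-j)}.$$
Writing $z_S=\prod_{i\in S}z_i$, define a distribution on $\{\pm1\}^k$ by
$$Q_j(z)=2^{-k}\Big(1+\alpha_j\sum_{|S|=1}z_S+\beta_j\sum_{|S|\ge3\text{ odd}}z_S\Big).$$
It is nonnegative because $\alpha_j,\beta_j\le2^{-k}$. Under $Q_j$ the mean of $z_S$ is $\alpha_j$ if $|S|=1$, and $\beta_j$ if $|S|\ge3$ is odd.

**Encoder:** At the start of each chunk Alice draws a fresh uniform key, which together with $m$ selects a data word and a tag word. In a plain chunk she sends the data word. In a tagged frame with label $j$ she treats each block independently:

- With probability $1-\delta$ she sends that block of the data word, multiplied by one uniform sign.
- With probability $\delta$ she sends a *probe*: she draws $z\sim Q_j$ and repeats each coordinate $\Delta/k$ times.

A *nominal codeword* of $m$ is any word that could be sent for $m$ when no probe occurs.

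**Decoding process:** On $\{\pm1\}^k$ define
$$f(z)=\sum_iz_i,\qquad h(z)=f(z)-\frac{k}{\mathbb E|f|}\operatorname{sgn}f(z).$$
Here $\operatorname{sgn}0=0$ and the expectation is uniform. Extend both functions multilinearly to $[-1,1]^k$. For a block $y$, let $\bar y\in[-1,1]^k$ list the averages of its $k$ equal parts.

For each tagged frame Bob sums over its blocks to obtain
$$F=\frac1{\delta B}\sum f(\bar y),\qquad G=\frac1{\delta B}\sum h(\bar y).$$
If exactly one label $j$ has $F\ge\alpha_j/2$ and $G\ge\beta_j/2$, he *reads* $j$. Otherwise the frame is *erased*.

He then runs through the chunk ends $t=\delta n,2\delta n,\dots,n$. Let $P_t=((1-\tau)n-t)^+$ be the number of plain positions after $t$.

1. Form the list $\mathcal L_t$ of messages having a nominal codeword $x$ with $d(x^t,Y^t)=bt$, where $b\le1/2$ and $t\,c(b)\ge(R'+2\delta)n$.
2. If at least $6\delta N$ labels were read after $t$, use the *tag test*. A message passes if, for some keys, its labels disagree with at most $2\delta N$ of them.
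3. Otherwise use the *distance test*. A message passes if, for some keys, its data words are within distance $P_t/4-\delta n$ of $Y$ on the plain positions after $t$.
4. If a member of $\mathcal L_t$ passes, output it. Otherwise go to the next $t$.

**Adversarial behavior:** In the converses the code is arbitrary and the message $M$ is uniform. Calvin's prediction of the $i$th bit, and the total *unpredictability* of the codeword, are
$$a_i=\mathbb E[X_i\mid M,X^{i-\Delta}],\qquad U=\sum_{i=1}^n(1-|a_i|).$$

## 3 Code Analysis for the Delayed Channel

This section states the three claims that drive the proof and combines them.

**What the code achieves:** The tagged chunks take $(\theta-\frac14)\tau n$ flips out of Calvin's budget.

**Claim 3.1.** *Let $0<p<1/2$ and $\eta>0$. Let $k\ge16$ satisfy $\theta\ge\theta_p$, let $\tau\in[0,1]$ be rational, and let*
$$0<R'<\min\big\{c(p),\ C_0\big(p-(\theta-\tfrac14)\tau\big)\big\}.\tag{4}$$
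*Suppose $k$ divides $\Delta$, $\Delta=o(n/\log n)$ and $\tau/\Delta<R'$. Then there are codes of rate $R'-\tau/\Delta-o(1)$ with secret entropy at most $(\tau+\eta)n/\Delta$ and error at most $n2^{-\Omega(n/\Delta)}$.*

**Pushing with delay:** No code takes more than about $\mathbb EU/4$ flips out of the budget.

**Claim 3.2.** *Let $1\le\Delta=o(n)$. If codes of rate $R$ have vanishing error and $\limsup\mathbb EU/n\le\rho$, then $R\le C_0(p-\rho/4)$.*

**The price of unpredictability:** Unpredictability costs both randomness and rate.

**Claim 3.3.** *(i) Every code satisfies $\mathbb EU\le\Delta\,H(X\mid M)$.*

*(ii) Let $\Delta\ge1$ be constant and $0<p<1/2$. If codes of rate $R=c(p)-g>0$ have vanishing error, then*
$$\limsup\ \mathbb EU/n\le(\Delta-1)g+H\Big(\frac g{2c(p)}\Big).$$

**Proof of Theorem 1.1.** Write $\kappa=\kappa(p)$ and $g_\Delta=c(p)-C_\Delta(p)$.

Let $\Delta\ge(\frac12-\theta_p)^{-2}$, which exceeds $16$ by (3), and take $k=\Delta$. Then $\kappa<4\theta-1=1-4/\sqrt\Delta$. By (3), condition (4) holds for every rational $\tau\in(\frac\kappa{4\theta-1},1]$ and every $0<R'<c(p)$. Claim 3.1 gives
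$$g_\Delta\le\frac{\kappa}{\Delta-4\sqrt\Delta}.\tag{5}$$

Now let $\Delta\ge1$ be arbitrary and let $0<R<C_\Delta(p)$. Put $g=c(p)-R$, and let $\rho$ be the bound in Claim 3.3(ii). Claim 3.2 gives $R\le C_0(p-\rho/4)$. Since $0<R<c(p_0)$, formula (1) yields $p-\rho/4\le1/4-R/s_0$. Equivalently, $\rho\ge\kappa-4g/s_0$. Letting $R\uparrow C_\Delta(p)$, we obtain
$$\Big(\Delta-1+\frac4{s_0}\Big)g_\Delta+H\Big(\frac{g_\Delta}{2c(p)}\Big)\ge\kappa.\tag{6}$$
This also holds if $C_\Delta(p)=0$, because the entropy term is then $1$.

By (6), $g_\Delta>0$. By (5), the entropy term in (6) is $O_p(\Delta^{-1}\log\Delta)$. Therefore, for large $\Delta$,
$$\frac\kappa\Delta-O_p\Big(\frac{\log\Delta}{\Delta^2}\Big)\le g_\Delta\le\frac\kappa\Delta+O_p(\Delta^{-3/2}).\qquad\blacksquare$$

**Proof of Theorem 1.2.** Random noise gives the upper bound $c(p)$. Claims 3.2 and 3.3(i) give the upper bound $C_0(p-\rho/4)$.

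For achievability we may assume $\rho\le1$, since at $\rho=1$ the claimed value is already $c(p)$ by (1) and (3). Let $R'>0$ be below the claimed value. By continuity, we can choose a rational $\tau<\rho$ and a large constant $k$ such that $\theta\ge\theta_p$ and (4) holds.

Apply Claim 3.1 with $\eta<\rho-\tau$ and with the smaller delay $k\lfloor\Delta/k\rfloor=(1-o(1))\Delta$. The rate tends to $R'$, the secret entropy is eventually below $\rho n/\Delta$, and the error vanishes. $\blacksquare$

## 4 Conclusion

Delay helps Alice at a definite exchange rate. For large $\Delta$, one private random bit cancels $\Delta/4$ flips and displaces one bit of message. This determines the leading term of the gap to Shannon capacity at constant delay, and the whole randomness trade-off at growing delay.

The next term in Theorem 1.1 remains open, as does the exact capacity at small delays under arbitrarily slow error decay. Our codes are random, and we make no claim about efficient decoding.

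## Appendix A: Achievability

The proof of Claim 3.1 uses three claims.

- Claim A.1: labels cannot be forged and are expensive to erase.
- Claim A.2: lists are short, and most keys separate any two messages.
- Claim A.3: keeping the true message off the list uses up Calvin's budget.

### A.1 Reading the labels

Call a tagged frame with label $j$ *regular* if Bob either reads $j$ or erases it, and he reads $j$ whenever at most $\theta B\Delta$ of its bits were flipped.

**Claim A.1.** *There is a $B$, depending only on $k$ and $T$, with the following property. Given the message, the keys, Calvin's coins and all bits sent before a tagged frame, that frame is regular with probability at least $1-\delta$.*

*Proof.* The function $h$ is odd and symmetric in its coordinates, and $\mathbb E[hf]=k-k=0$. So its multilinear expansion contains only monomials of odd degree at least $3$.

Since $\mathbb Ef^2=k$ and $\mathbb Ef^4\le3k^2$, Hölder's inequality gives $\mathbb E|f|\ge\sqrt{k/3}$. Every value of a multilinear function on $[-1,1]^k$ is an average of its values at the vertices. Hence, on all of $[-1,1]^k$,
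$$|f|\le k,\qquad|h-f|\le\sqrt{3k},\qquad|h|\le2k.$$

Condition also on the earlier blocks of the frame. Because the delay is $\Delta$, this fixes Calvin's pattern $e$ on the whole current block. If the block carries data, the random sign makes $\bar y$ and $-\bar y$ equally likely, so $f(\bar y)$ and $h(\bar y)$ have mean zero. If it is a probe, then $\bar y_i=z_i\bar e_i$ with $z\sim Q_j$. The conditional means are therefore
$$\mathbb Ef(\bar y)=\delta\alpha_jf(\bar e),\qquad\mathbb Eh(\bar y)=\delta\beta_jh(\bar e).$$

Let $f^*$ and $h^*$ be the averages of $f(\bar e)$ and $h(\bar e)$ over the frame. Then $F-\alpha_jf^*$ and $G-\beta_jh^*$ are averages of $B$ martingale differences, each bounded by $4k/\delta$. By Chebyshev's inequality we can choose $B$ so that, with probability at least $1-\delta$, both are at most $\alpha_L/4$ in absolute value. Note that $\alpha_L$ is the least of all the $\alpha_i$ and $\beta_i$.

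On this event, every wrong label $i$ is rejected:
$$i<j\ \Rightarrow\ F\le k\alpha_j+\tfrac14\alpha_i\le(\tfrac19+\tfrac14)\alpha_i<\tfrac12\alpha_i,$$
$$i>j\ \Rightarrow\ G\le2k\beta_j+\tfrac14\beta_i\le(\tfrac29+\tfrac14)\beta_i<\tfrac12\beta_i.$$
If at most $\theta B\Delta$ bits were flipped, then $f^*\ge k(1-2\theta)=2\sqrt k$, and so $h^*\ge(2-\sqrt3)\sqrt k\ge1$. Thus $F\ge\frac34\alpha_j$ and $G\ge\frac34\beta_j$, and Bob reads $j$. $\blacksquare$

### A.2 List decoding properties

Fix a chunk and messages $m\ne m'$. Call a key $r$ *bad for $(m,m')$* if there is a key $r'$ such that the words selected by $(m,r)$ and $(m',r')$ satisfy one of the following:

- the data words are at distance less than $(\frac12-\delta)\delta n$;
- the tag words agree in more than $\delta^2N$ places.

**Claim A.2.** *For large $n$ there is a code such that:*

1. *$|\mathcal L_t|<2T$ for every $t$ and every received word;*
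2. *for every chunk and all $m\ne m'$, fewer than $n$ keys are bad.*

*Proof.* We have $|\mathcal S|^T\le2^{\delta N}$. So each message has at most $2^{\delta n+\tau n/\Delta}$ nominal codewords, and each is uniformly distributed.

Fix $t$ and $Y^t$. A uniform word meets the condition of Step 1 with probability at most $2^{-(R'+2\delta)n}$. The expected list size is therefore at most $2^{-\delta n}$. Different messages are listed independently, so $|\mathcal L_t|\ge2T$ has probability at most $2^{-2n}$. There are at most $T2^n$ pairs $(t,Y^t)$, so property 1 fails with probability $o(1)$.

For property 2, condition on the words of $m'$. By Hoeffding's inequality, the keys are bad independently, each with probability at most
$$|\mathcal S|\big(e^{-2\delta^3n}+e^{-\delta^3N/2}\big)\le2|\mathcal S|e^{-\delta^3N/2}.$$
So $n$ or more keys are bad with probability at most $(2e^{-\delta^3N/4})^n\le8^{-n}$. A union bound over at most $T4^n$ choices of the chunk and the messages completes the proof. $\blacksquare$

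### A.3 The energy bounding property

Define
$$\Lambda(u)=\tfrac14(1-\tau-u)^++\theta\min\{\tau,1-u\}.$$
Informally, $\Lambda(u)n$ is the price of a push that starts at position $un$.

**Claim A.3.** *Under the hypotheses of Claim 3.1 there is a $\mu>0$ such that, for all $u\in[0,1]$ and $b\in[0,\frac12]$,*
$$u\,c(b)\le R'+\mu\quad\Longrightarrow\quad ub+\Lambda(u)\ge p+\mu.$$

*Proof.* By compactness it suffices to show that $uc(b)\le R'$ implies $ub+\Lambda(u)>p$.

If $u\le1-\tau$, then $\Lambda(u)=\frac{1-u}4+(\theta-\frac14)\tau$, and the implication follows from (2) and (4).

If $u\ge1-\tau$, then $\Lambda(u)\ge\theta_p(1-u)$. Since $c$ lies above its tangent at $p$,
$$us_p(\theta_p-b)\le uc(b)\le R'<c(p)=s_p(\theta_p-p).$$
This rearranges to $ub+\theta_p(1-u)>p$. $\blacksquare$

### A.4 Summary and proof of Claim 3.1

Choose $T$ so large that
$$9\delta\le\mu,\qquad p+3\delta\le\tfrac12,\qquad c(p+3\delta)\ge R'+2\delta,\qquad H(\delta)+(k+1)\delta\le\eta.$$
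We allow Calvin $(p+\delta)n$ flips. This covers lengths not divisible by $TB\Delta$, for which we leave the last $o(n)$ positions unused.

The keys have entropy at most $\delta N\le\delta n/\Delta$. Each tagged block adds at most $1+H(\delta)+\delta k$. So the secret entropy is at most $(\tau+\eta)n/\Delta$.

Fix a code from Claim A.2, a message $m$ and a strategy for Calvin. Consider the following events.

- **E1.** At most $2\delta n/\Delta$ blocks are probes.
- **E2.** At most $2\delta N$ tagged frames are irregular.
- **E3.** For every chunk end $t$ and every $m'\in\mathcal L_t\setminus\{m\}$, no key drawn after $t$ is bad for $(m,m')$.

By Claim A.1 and Azuma's inequality, E1 and E2 fail with probability $2^{-\Omega(N)}$. The list $\mathcal L_t$ depends only on $Y^t$, which is independent of the later keys. So E3 fails with probability at most $2T^3n/|\mathcal S|$. The total is $n2^{-\Omega(n/\Delta)}$. We show that Bob outputs $m$ when all three events hold.

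**The remaining budget.** By E1, some nominal codeword $x$ of $m$ is within distance $2\delta n$ of the transmitted word. Hence $d(x,Y)\le(p+3\delta)n$, and $m\in\mathcal L_n$. Let $t^\star$ be the first chunk end with $m\in\mathcal L_{t^\star}$.

Consider a chunk end $t=un\le t^\star$. Put $v=u-\delta$ and $b=\min\{\frac12,\,d(x^{vn},Y^{vn})/(vn)\}$, with $b=\frac12$ if $v=0$. The message $m$ was not listed at $vn$, so $vc(b)\le R'+2\delta$. By that time Calvin had made at least $(vb-2\delta)n$ flips. By Claim A.3, the number of flips after $t$ is at most
$$(p+3\delta-vb)n\le(\Lambda(v)-\mu+3\delta)n\le(\Lambda(u)-5\delta)n.\tag{7}$$

We now show that at this $t$ the message $m$ passes Bob's test, and every $m'\in\mathcal L_t\setminus\{m\}$ fails it.

**Case 1: the tag test.** With the true keys, $m$ passes by E2. Of the labels read after $t$, at least $4\delta N$ are correct. By E3, any choice of keys for $m'$ matches the true labels in at most $\delta N$ frames after $t$. So $m'$ has at least $3\delta N$ disagreements and fails.

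**Case 2: the distance test.** All but at most $8\delta N$ of the tagged frames after $t$ are regular and erased. Each such frame contains more than $\theta B\Delta$ flips. So the tagged positions after $t$ contain at least $(\theta\min\{\tau,1-u\}-4\delta)n$ flips.

By (7), the plain positions after $t$ contain at most $P_t/4-\delta n$ flips, and $m$ passes. By E3, on those positions any choice of data words for $m'$ has distance from $Y$ at least
$$(\tfrac12-\delta)P_t-(P_t/4-\delta n)\ge P_t/4.$$
So $m'$ fails.

Bob therefore outputs nothing before $t^\star$, and outputs $m$ at $t^\star$. $\blacksquare$

**Table 1: Parameters of the code.**

| symbol | description | value |
|---|---|---|
| $\tau$ | tagged fraction of the codeword | near $\kappa(p)$ in Theorem 1.1 |
| $k$ | parts per block | a divisor of $\Delta$ |
| $\theta$ | price per position of erasing a label | $1/2-1/\sqrt k$ |
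| $T$ | number of chunks | $1/\delta$ |
| $B$ | blocks per frame | Claim A.1 |
| $N$ | number of frames | $n/(B\Delta)$ |
| $L$ | number of labels | $2T$ |
| $R'$ | rate of message and signs together | satisfies (4) |

## Appendix B: Converse

Lemma B.1 finds pairs of codewords for which a push is affordable in both directions. Claim B.2 turns such pairs into decoding errors. We then prove Claims 3.2 and 3.3.

### B.1 Preliminary definitions and technical claims

**Lemma B.1.** *Let $\xi,\xi'$ be independent with a common law $\nu_0$ on a finite set. Let $\Phi(\xi,\xi')=\langle\phi(\xi),A\phi(\xi')\rangle$, where $\phi$ maps into the unit ball of a Euclidean space and $\|A\|\le\Gamma$. For every $\delta>0$ there is a law $\nu$ on the support of $\nu_0$ with the following property. With probability at least $2^{-1-512(\Gamma/\delta)^4}$, both $\Phi(\xi,\xi')$ and $\Phi(\xi',\xi)$ are within $\delta$ of $\mathbb E_{\nu\otimes\nu}\Phi$.*

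*Proof.* Put $\zeta=\delta^2/(8\Gamma^2)$. Start with $\nu=\nu_0$, and write $v=\mathbb E_\nu\phi$.

Suppose some unit vector $w$ has $\operatorname{Var}_\nu\langle w,\phi\rangle>\zeta$. The two measures $(1\pm\frac12\langle w,\phi-v\rangle)\nu$ are probability laws. Their means are $v\pm z$ for a vector $z$ with $\langle w,z\rangle>\zeta/2$. One of these means has squared norm greater than $\|v\|^2+\zeta^2/4$. Replace $\nu$ by that law, and repeat.

The process stops within $4/\zeta^2$ steps, and each step at most doubles the density. At the end $\nu\le2^{4/\zeta^2}\nu_0$, and $\phi$ has variance at most $\zeta$ in every direction.

Under $\nu\otimes\nu$, write $\phi'=\phi(\xi')$. Then
$$\Phi-\mathbb E\Phi=\langle\phi-v,A\phi'\rangle+\langle v,A(\phi'-v)\rangle.$$
The two terms are uncorrelated, and each has second moment at most $\zeta\Gamma^2$. By Chebyshev's inequality, a deviation larger than $\delta$ has probability at most $1/4$. So both orders are within $\delta$ with probability at least $1/2$. Finally, $\nu_0\otimes\nu_0\ge2^{-8/\zeta^2}\nu\otimes\nu$. $\blacksquare$

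Both of our attacks begin with the same *babble phase*. Fix $u\in[0,1]$ and $b\in[0,\frac12]$ with $uc(b)<R$, and put $\ell=\lfloor un\rfloor$. Calvin flips each of the first $\ell$ bits independently with probability $b$. Once he knows $Y^\ell$, he draws $(M',X'^\ell)$ as a conditionally independent copy of $(M,X^\ell)$ given $Y^\ell$.

**Claim B.2.** *Suppose a strategy with delay $\Delta$ and no budget continues the babble phase, producing $X'$ and $Y$ such that $(M',X',Y)$ has the same law as $(M,X,Y)$. Fix $\delta>0$. Let $\mathcal E$ be the event that, on the positions after $\ell$, both $X$ and $X'$ are within distance $(p-ub-\delta)n$ of $Y$. Then the error probability of the code is at least $\frac12\Pr[\mathcal E]-2^{-\Omega(n)}$.*

*Proof.* Fix $0<\zeta<R-uc(b)$. The noise patterns of probability above $2^{-\ell H(b)+\zeta n}$ have total probability $2^{-\Omega(n)}$. Summing over the $2^\ell$ values of $Y^\ell$ shows that any guess of $M$ from $Y^\ell$ succeeds with probability at most
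$$2^{-\Omega(n)}+2^{\ell c(b)+\zeta n}/\lfloor2^{Rn}\rfloor=2^{-\Omega(n)}.$$
In particular this bounds $\Pr[M=M']$. Also, both $X^\ell$ and $X'^\ell$ are within distance $(ub+\delta)n$ of $Y^\ell$, except with probability $2^{-\Omega(n)}$.

So with probability at least $\Pr[\mathcal E]-2^{-\Omega(n)}$, we have $M\ne M'$ and both codewords are within distance $pn$ of $Y$. On this event Bob's output differs from $M$ or from $M'$. The two triples have the same law, so with at least half of that probability he misses $M$ while $d(X,Y)\le pn$.

Let Calvin stop flipping when his budget runs out. This makes the strategy legal and does not change those outcomes. $\blacksquare$

### B.2 Proof of Claim 3.2

Suppose $R>C_0(p-\rho/4)$. Since $R\le1$, we have $p-\rho/4>0$. By (2) and continuity, there are $u$, $b$ and $\delta>0$ with
$$uc(b)<R,\qquad ub+\frac{1-u}4+\frac\rho4+5\delta\le p.$$

**The attack.** After the babble phase, Calvin flips the next $\Delta$ bits by fair coins. He then knows $Y^\ell$, and he draws the entire pair $\xi'=(M',X')$ as a conditionally independent copy of $\xi=(M,X)$ given $Y^\ell$.

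Let $a_i'$ and $U'$ be defined from $\xi'$ as $a_i$ and $U$ are from $\xi$. A hat denotes rounding toward zero to a multiple of $\delta$. For $i\in I=\{\ell+\Delta+1,\dots,n\}$, put $S_i=1$ if $\hat a_i+\hat a_i'\ge0$, and $S_i=-1$ otherwise. Calvin chooses $e_i=X_i'S_i$, so that
$$Y_i=X_iX_i'S_i.$$
This choice respects the delay, because $a_i$ depends only on $M$ and $X^{i-\Delta}$. The joint law is unchanged when $\xi$ and $\xi'$ are exchanged. By Claim B.2, it suffices to bound $\Pr[\mathcal E]$ away from zero.

**The cost.** The number of flips on $I$ is $\sum_{i\in I}(1-X_i'S_i)/2$. We compare it with $n\Phi(\xi,\xi')$, where
$$\Phi(\xi,\xi')=\frac1n\sum_{i\in I}\frac{1-\hat a_i'S_i}2.$$
The variable $(X_i'-a_i')S_i$ has mean zero given $(Y^\ell,\xi,M',X'^{\,i-\Delta})$, and its variance is at most $1$. Two such variables are therefore uncorrelated when their indices differ by at least $\Delta$. Their sum has variance at most $2\Delta n=o(n^2)$.

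Allow $\delta n$ for this fluctuation, $\delta n/2$ for rounding, and $\delta n$ for the $\Delta$ coin flips. Then, with probability $1-o(1)$, the distance between $X$ and $Y$ after position $\ell$ is at most
$$\big(\Phi(\xi,\xi')+\tfrac52\delta\big)n.\tag{8}$$
The same holds for $X'$ with $\Phi(\xi',\xi)$.

**A Plotkin bound.** Let $\nu$ be any law on pairs $\xi$ with $U\le(\rho+\delta)n$. For real $x$ and $x'$,
$$|x+x'|=\max(|x|,|x'|)+\operatorname{sgn}(xx')\min(|x|,|x'|).$$
If $x$ and $x'$ are i.i.d., the last term has mean $\int_0^\infty(\mathbb E[\operatorname{sgn}(x)\mathbf 1_{|x|>t}])^2\,dt\ge0$. Hence, by symmetry, under $\nu\otimes\nu$,
$$\mathbb E[\hat a_i'S_i]=\tfrac12\mathbb E|\hat a_i+\hat a_i'|\ge\tfrac12\mathbb E|\hat a_i|.$$
It follows that
$$\mathbb E_{\nu\otimes\nu}\Phi\le\frac1n\sum_{i\in I}\Big(\frac14+\frac{\mathbb E_\nu(1-|\hat a_i|)}4\Big)\le\frac{1-u}4+\frac\rho4+\frac\delta2.\tag{9}$$

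**Conclusion.** By Markov's inequality, $\Pr[U\le(\rho+\delta)n]\ge\gamma$ for some constant $\gamma>0$ and all large $n$. By conditional independence and Jensen's inequality, $U$ and $U'$ both satisfy this bound with probability at least $\gamma^2$. Given that event and $Y^\ell$, the pairs $\xi$ and $\xi'$ are still i.i.d.

Let $\phi(\xi)$ be $n^{-1/2}$ times the concatenation, over $i\in I$, of the indicator vectors of the values $\hat a_i$. Then $\Phi$ has the form required in Lemma B.1. The matrix $A$ is block diagonal, with blocks of order at most $2/\delta+1$ and entries in $[0,1]$. So we may take $\Gamma=2/\delta+1$.

By Lemma B.1 and (9), with probability bounded away from zero both $\Phi(\xi,\xi')$ and $\Phi(\xi',\xi)$ are at most $\frac{1-u}4+\frac\rho4+\frac32\delta$. By (8), apart from probability $o(1)$, both distances are then at most
$$\Big(\frac{1-u}4+\frac\rho4+4\delta\Big)n\le(p-ub-\delta)n.$$
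So the error does not vanish, a contradiction. $\blacksquare$

### B.3 Proof of Claim 3.3

Since $H(\pi)\ge2\pi$ for $\pi\le1/2$,
$$\mathbb EU\le\sum_iH(X_i\mid M,X^{i-\Delta}).\tag{10}$$
The $i$th term is at most $\sum_{i-\Delta<j\le i}H(X_j\mid M,X^{j-1})$. Summing over $i$ proves (i).

For (ii), fix $0<b<p$. Let $W$ be obtained from $X$ by independent flips of probability $b$. Calvin can imitate this channel except with probability $o(1)$. Put $J=I(X;W\mid M)$. Fano's inequality gives
$$Rn-o(n)\le I(M;W)=I(X;W)-J\le nc(b)-J.\tag{11}$$

Write $J=\sum_iJ_i$, where $J_i=I(X;W_i\mid M,W^{i-1})$. Let $\pi_i\le1/2$ be the conditional probability of the less likely value of $X_i$ given $(M,W^{i-1})$. By concavity of $H$,
$$J_i=\mathbb EH\big(b+(1-2b)\pi_i\big)-H(b)\ge2c(b)\,\mathbb E\pi_i.$$
Given $(M,X^{i-\Delta})$, the word $W^{i-\Delta}$ is independent of $X_i$. Hence
$$\begin{aligned}H(X_i\mid M,X^{i-\Delta})&\le H(X_i\mid M,W^{i-\Delta})\\&=H(X_i\mid M,W^{i-1})+I(X_i;W^{i-1}\mid M,W^{i-\Delta})\\&\le\mathbb EH(\pi_i)+\sum_{i-\Delta<j<i}J_j.\end{aligned}$$
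Sum over $i$, and use (10), Jensen's inequality and $J\le nc(b)$. This gives
$$\frac{\mathbb EU}n\le H\Big(\frac{J}{2c(b)n}\Big)+(\Delta-1)\frac Jn.$$
By (11), $J/n\le c(b)-R+o(1)$. Let $n\to\infty$ and then $b\uparrow p$. $\blacksquare$

## Appendix C: One bit of delay

We prove Theorem 1.3. The codes of [1] achieve every rate below $C_0(p)$ with exponentially small error, so only the converse is needed. Choose $u$, $b$ and $\delta>0$ with
$$uc(b)<R,\qquad ub+\frac{1-u}4+3\delta\le p.$$

### C.1 Levels

The encoder is specified by the biases $a_i=\mathbb E[X_i\mid M,X^{i-1}]$. Replace by $0$ every bias of magnitude below $n^{-2}$. This changes the law of $X$ by at most $1/n$ in total variation, so it changes the error by at most $1/n$. We attack the modified encoder.

Give a nonzero bias $a$ the *level* $j(a)=\lfloor\delta^{-1}\ln(1/|a|)\rfloor$. Choose $D=O(\log\log n)$ with $2^D-1>2\delta^{-1}\ln n$, and put $j(0)=2^D-1$. Every level then has $D$ binary digits.

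### C.2 The coupling

For each $i>\ell$, let $\mathcal N_i$ be an independent Poisson process of rate $1/2$. Put
$$Z_i(t)=(-1)^{\mathcal N_i(\ln(1/t))}\qquad(0<t\le1),$$
and let $Z_i(0)$ be an independent uniform sign. Then $\mathbb EZ_i(t)=t$. For $t'\le t$, the product $Z_i(t)Z_i(t')$ is independent of $Z_i(t)$, and its mean is $t'/t$ when $t>0$.

After the babble phase, continue both codewords with these common variables:
$$X_i=s(a_i)Z_i(|a_i|),\qquad X_i'=s(a_i')Z_i(|a_i'|).$$
Here $s(a)=1$ for $a\ge0$ and $s(a)=-1$ otherwise. The bias $a_i'$ is computed from $(M',X'^{\,i-1})$. Each codeword has the law prescribed by the encoder.

Define the output as follows.

- If $j(a_i)=j(a_i')$ and $a_ia_i'<0$, let $Y_i$ be a fresh uniform sign.
- Otherwise let $Y_i$ be whichever of $X_i,X_i'$ has the bias of smaller magnitude. If the magnitudes tie in this case, then $X_i=X_i'$.

The resulting law is symmetric in the two codewords.

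Calvin can realize it with delay one. Given the past $(M,M',X^{i-1},X'^{\,i-1},Y^{i-1})$, the sign $e_i=X_iY_i$ is either uniform, or equal to $1$, or a fixed sign times $Z_i(|a_i|)Z_i(|a_i'|)$ with $|a_i'|\le|a_i|$. In each case it is independent of $X_i$. So Calvin draws $e_i$ from its conditional law given the past. After seeing $X_i$, he draws $X_i'$ from its conditional law given the past, $X_i$ and $e_i$. Thus Claim B.2 applies.

### C.3 Summary and proof of Theorem 1.3

Put $\sigma_i=\operatorname{sgn}(j(a_i')-j(a_i))$ and
$$q_i=\tfrac14(1+\sigma_i)(1-X_iX_i').$$
We compare $q_i$ with $\mathbf 1[Y_i\ne X_i]$, conditionally on the past.

- If $\sigma_i\ne0$, the two are equal.
- If $\sigma_i=0$ and $a_ia_i'\ge0$, then $\Pr[Y_i\ne X_i]\le\Pr[X_i\ne X_i']\le(1-e^{-\delta})/2$.
- If $\sigma_i=0$ and $a_ia_i'<0$, then $\Pr[Y_i\ne X_i]=\frac12$ and $\mathbb Eq_i\ge(1+e^{-\delta})/4$.

In every case $\mathbf 1[Y_i\ne X_i]-q_i$ has conditional mean at most $\delta/2$. With $\xi=(M,X)$ and $\xi'=(M',X')$, define
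$$\Phi(\xi,\xi')=\frac1n\sum_{i>\ell}\big(X_iX_i'-\sigma_i+\sigma_iX_iX_i'\big).$$
By Azuma's inequality, except with probability $2^{-\Omega(n)}$, the distance between $X$ and $Y$ after position $\ell$ is at most
$$\sum_{i>\ell}q_i+\delta n=\frac{n-\ell}4-\frac n4\Phi(\xi,\xi')+\delta n.\tag{12}$$
The same holds for $X'$ with $\Phi(\xi',\xi)$.

The terms of $\Phi$ that contain $\sigma_i$ are antisymmetric. So for every law $\nu$,
$$\mathbb E_{\nu\otimes\nu}\Phi=\frac1n\sum_{i>\ell}(\mathbb E_\nu X_i)^2\ge0.$$

To apply Lemma B.1, let $v_{i,d}\in\mathbb R^{2^d}$ be the indicator vector of the first $d$ binary digits of $j(a_i)$. For each string $w$ of length $d-1$, let the matrix $A_d$ have entry $1$ at $(w0,w1)$ and entry $-1$ at $(w1,w0)$. Its other entries are zero. Then $\|A_d\|=1$ and
$$\sigma_i=\sum_{d=1}^D\langle v_{i,d},A_dv_{i,d}'\rangle.$$
Let $\phi(\xi)$ concatenate $X_i$, $v_{i,d}$ and $X_iv_{i,d}$ over all $i>\ell$ and $d\le D$, scaled by $(n(2D+1))^{-1/2}$. This represents $\Phi$ with $\Gamma=2D+1$.

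Given $Y^\ell$ and all the $Z_i$, the pairs $\xi$ and $\xi'$ are i.i.d. By Lemma B.1, with probability at least $2^{-O(D^4)}$ both $\Phi(\xi,\xi')$ and $\Phi(\xi',\xi)$ are at least $-\delta$. For large $n$, the bound (12) is then at most $(\frac{1-u}4+2\delta)n\le(p-ub-\delta)n$ for both codewords.

By Claim B.2, the error probability of the original code is at least
$$2^{-O(D^4)}-2^{-\Omega(n)}-1/n=2^{-O((\log\log n)^4)}.\qquad\blacksquare$$
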